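\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Markov solutions of the Stratonovich SDE $\di X=|X|^\alpha\circ\di B$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pavlyukevich and Shevchenko showed that the homogeneous strong Markov solutions of
$\di X=|X|^\alpha\circ\di B$ that spend zero time at $0$ are signed powers of skew Brownian motions.
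Every skewness occurs for $\alpha\in(0,1)$, and only the symmetric case occurs for $\alpha\in(-1,0]$.
We give a short proof. For $\alpha>0$, a level-crossing bound controls the quadratic covariation
without time reversal. For $\alpha<0$, one identity for the reversed noise both produces the symmetric
solution and rules out the skew ones. Uniqueness is obtained by counting downcrossings.
\end{abstract}

\section{Introduction}

The It\^o equation $\di X=|X|^\alpha\,\di B$, $\alpha\in(0,1/2)$, of \citet{Gir62} is the classical
example of non-uniqueness caused by a single zero of the diffusion coefficient. Once the solutions that
spend positive time at $0$ are discarded, uniqueness returns, both in law \citep{ES85} and pathwise
\citep{BBC07}. The Stratonovich equation
\begin{equation}\label{e:sde}
X_t=X_0+\int_0^t|X_s|^\alpha\circ\di B_s,\qquad \alpha\in(-1,1),
\end{equation}
proposed by \citet{CCM13} as a model of diffusion in a heterogeneous medium, behaves differently.
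\citet[Theorem 4.5]{PS20} proved that for $\alpha>0$ a one-parameter family of solutions survives, even
among homogeneous strong Markov processes, whereas for $\alpha\le0$ a single one does. This is
Theorem~\ref{t:main} below.

Their existence proof reverses in time a degenerate two-dimensional diffusion. It requires the joint law
of skew Brownian motion and its local time, a backward equation verified by hand, and a separate treatment
of reflection. Their uniqueness proof combines a special change of variables formula, a martingale
characterization of reflected Brownian motion, and Dynkin's operator. We know of no other proof. Among
later works, \citet{PS23} perturb \eqref{e:sde} by an additive noise, and \citet{CP25} study It\^o
equations with the corresponding singular drift.

The proof given here uses standard stochastic calculus, the Harrison--Shepp theorem and the transition
density of skew Brownian motion. It has three parts.

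First, the Lamperti transform of a solution has the increments of $B$ away from $0$. L\'evy's downcrossing
argument \citep[Theorem VI.1.10]{RY99} then gives its semimartingale decomposition, and the Markov property
makes its two one-sided local times proportional. This proportionality is a classical principle
\citep[Section V.3]{BG68}, which we reprove in a few lines; see \citet[Section 9]{IKPY15} for a related
characterization of Walsh's Brownian motion.

Second, for $\alpha>0$ the transformed coefficient has an integrable derivative near $0$. It is then enough
to bound the probability of crossing a level in one time step, in the spirit of the level-by-level
description of covariations by \citet{BY81}.

Third, for $\alpha<0$ we compare forward and backward sums, as \citet{FPS95} did for Brownian motion, but we
reverse time under the symmetrizing measure, as in \citet{LZ88}. No drift appears, and the reversal just
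turns $\di B$ into $-(\di B+2\theta\,\di L)$, where $\theta$ is the skewness and $L$ is the local time. The
term $2\theta\,\di L$ is what excludes the skew solutions. It also shows that an auxiliary statement in the
original proof needs correction, see Remark~\ref{r:cov}.

Section~\ref{s:prelim} fixes the definitions, Section~\ref{s:results} states the results, and
Sections~\ref{s:class}--\ref{s:main} contain the proofs. Numbered references to \citet{PS20} are to the
arXiv version.

\section{Preliminaries and conventions}\label{s:prelim}

Let $B$ be a standard Brownian motion on a filtered probability space satisfying the usual conditions. We
put $\sign0=0$, $|0|^a=0$ and $(x)^a=|x|^a\sign x$ for all $a\in\bR$. The norm of $L^p(\bR)$ is
$\|\cdot\|_p$, and $C$ stands for absolute constants. Given $X_0\in\bR$, set
\[
F(x)=\bigl((1-\alpha)x\bigr)^{\frac1{1-\alpha}},\qquad
f(x)=|F(x)|^\alpha=|(1-\alpha)x|^\gamma,\qquad y=F^{-1}(X_0),
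\]
where $\gamma=\alpha/(1-\alpha)>-1/2$. The function $F$ is a homeomorphism of $\bR$, and $F(x)=\int_0^xf(z)\,\di z$.

Sequences of partitions $D_n=\{0=t_0<t_1<\cdots\}$ of $[0,\infty)$ are always deterministic and locally
finite, with mesh $\|D_n\|\to0$. Writing $\Delta_kU=U_{t_{k+1}}-U_{t_k}$, we define
\begin{equation}\label{e:sums}
\int_0^tU\,\di B=\lim_n\sum_{t_k<t}U_{t_k}\Delta_kB,\qquad
[U,B]_t=\lim_n\sum_{t_k<t}\Delta_kU\,\Delta_kB,
\end{equation}
with convergence uniform on compacts in probability (u.c.p.), and
$\int U\circ\di B=\int U\,\di B+\frac12[U,B]$. We call $(D_n)$ \emph{regular} if
$M:=\sup_n\sup_{k\ge1}t_{k+1}/t_k<\infty$. This condition is customary for generalized It\^o formulas,
cf.\ \citet{FPS95}; its role is explained in Remark~\ref{r:part}.

\begin{dfn}
A continuous adapted process $X$ is a \emph{weak solution} of \eqref{e:sde} if, along every regular sequence
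of partitions, the limits \eqref{e:sums} exist for $U=|X|^\alpha$ and \eqref{e:sde} holds a.s.\ for each
$t$. It is a \emph{strong solution} if it is moreover adapted to the augmented filtration of $B$.
It \emph{spends zero time at $0$} if $\int_0^\infty\bI\{X_s=0\}\,\di s=0$ a.s.
\end{dfn}

Solutions are not assumed to be semimartingales. We call $X$ \emph{homogeneous strong Markov} if there are
laws $\mathbf Q_x$ such that, at each finite stopping time $\tau$ of the completed natural filtration of $X$,
the conditional law of $X_{\tau+\cdot}$ given the past is $\mathbf Q_{X_\tau}$. The expression
$\P(\,\cdot\mid X_0=0)$ refers to $\mathbf Q_0$.

For a continuous semimartingale $Y$ with $[Y]_t=t$, let
$L_t=\lim_{\e\downarrow0}\frac1{2\e}\int_0^t\bI\{|Y_s|\le\e\}\,\di s$ be the symmetric local time at $0$.
It grows only on the zeros of $Y$, and Tanaka's formula reads $|Y|=|Y_0|+\int\sign Y\,\di Y+L$.

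We use two facts about skew Brownian motion; both can be found in the survey by \citet{Lej06}. For
$\theta\in[-1,1]$ and $y\in\bR$, the equation
\begin{equation}\label{e:sbm}
Y_t=y+B_t+\theta L_t
\end{equation}
has a strong solution $B^\theta$, and pathwise uniqueness holds \citep{HS81}. This solution is a homogeneous
strong Markov process with transition density \citep{Wal78}
\begin{equation}\label{e:dens}
p_t(x,z)=\varphi_t(z-x)+\theta\sign(z)\,\varphi_t(|x|+|z|),\qquad
\varphi_t(x)=\frac{\mathrm e^{-x^2/2t}}{\sqrt{2\pi t}}.
\end{equation}
By inspection, with $m(x)=1+\theta\sign x$ and $x,z\neq0$,
\begin{equation}\label{e:sym}
p_t(x,z)\le t^{-1/2},\qquad m(x)p_t(x,z)=m(z)p_t(z,x).
\end{equation}
Tanaka's formula gives $L_t\ge-|y|-W_t$ for the Brownian motion $W=\int\sign Y\,\di B$. Hence
$L_\infty=\infty$ a.s., and $\P(L_1>0)>0$ for every starting point.

\section{Solutions spending zero time at $0$}\label{s:results}

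Put $X^\theta=F(B^\theta)$, where $B^\theta$ solves \eqref{e:sbm} with $y=F^{-1}(X_0)$. In particular,
$X^0=F(y+B)$ is the benchmark solution of \citet{PS20}. We first show that there are no other candidates,
and then decide which candidates solve the equation.

\begin{thm}\label{t:class}
Let $\alpha\in(-1,1)$. If a weak solution $X$ of \eqref{e:sde} is homogeneous strong Markov and spends zero
time at $0$, then $X=X^\theta$ a.s.\ for some $\theta\in[-1,1]$.
\end{thm}

\begin{thm}\label{t:which}
Let $\alpha\in(-1,1)$ and $\theta\in[-1,1]$.

1. If $\alpha>0$ or $\theta=0$, then $X^\theta$ solves \eqref{e:sde}. Unless $\alpha<0$ and $X_0=0$, it
does so along every sequence of partitions, regular or not.

2. If $\alpha\le0$ and $\theta\ne0$, then $X^\theta$ does not solve \eqref{e:sde} along any sequence of
partitions.
\end{thm}

Together these give the main theorem.

\begin{thm}[\citealp{PS20}]\label{t:main}
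Let $X_0\in\bR$, and let $\mathscr S$ be the set of strong solutions of \eqref{e:sde} that are homogeneous
strong Markov and spend zero time at $0$.

1. If $\alpha\in(0,1)$, then $X^\theta\in\mathscr S$ for every $\theta\in[-1,1]$, and $X^\theta$ is the only
element $X$ of $\mathscr S$ with
\[
\P(X_t\ge0\mid X_0=0)=\frac{1+\theta}2,\qquad t>0.
\]

2. If $\alpha\in(-1,0]$, then $\mathscr S=\{X^0\}$.

\noindent The same holds with weak solutions in place of strong ones.
\end{thm}

\begin{rem}\label{r:part}
a) The exception in Theorem~\ref{t:which} cannot be removed. Let $\alpha<0$, $X_0=0$,
$t_1=\mathrm e^{-n}$ and $t_k=(k-1)/n$ for $k\ge2$. Then the single term $f(B_{t_1})\Delta_1B$ is of order
$\mathrm e^{n|\gamma|/2}n^{-1/2}$, so the first limit in \eqref{e:sums} does not exist.

b) One may instead read \eqref{e:sums} along one fixed sequence, regular if $\alpha<0$ and $X_0=0$.
Theorem~\ref{t:which} covers this reading. We use more than one sequence only to derive the It\^o form
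\eqref{e:ito} of the equation away from $0$. That form is taken for granted at the beginning of Appendix A
of \citet{PS20}; if it is granted, all our proofs apply to a fixed sequence as well. We do not claim that it
follows from convergence along a single sequence.
\end{rem}

\section{Proof of Theorem \ref{t:class}}\label{s:class}

Let $Y=F^{-1}(X)$. The first step is Lamperti's change of variables. Since $X$ is not known to have a
quadratic variation, we justify it by the random sign argument behind the theorem of \citet{Orl33} on
unconditionally convergent series.

\begin{lem}\label{l:local}
Almost surely, $Y-B$ is constant on every time interval on which $Y\ne0$.
\end{lem}

\begin{proof}
Write $\sigma(x)=|x|^\alpha$. For a partition $\pi$ of an interval $[a,b]\subset(0,\infty)$, put
\[
e_k=\Delta_kX-\bar\sigma_k\Delta_kB,\qquad
\bar\sigma_k=\tfrac12\bigl(\sigma(X_{t_k})+\sigma(X_{t_{k+1}})\bigr).
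\]
Any sequence of such partitions with vanishing mesh extends, by equidistant points, to a regular sequence.
So for every such interval, \eqref{e:sde} gives
\[
\rho(\delta):=\sup_{\|\pi\|\le\delta}\E\Bigl[1\wedge\Bigl|\sum_ke_k\Bigr|\Bigr]\to0,\qquad\delta\to0.
\]
Fix $\pi$ with $\|\pi\|\le\delta$ and a set $J$ of its intervals. Subdivide the other intervals more and more
finely. Their contribution to the sum tends to $0$ in probability, whence
$\E[1\wedge|\sum_{k\in J}e_k|]\le\rho(\delta)$. Thus $\E[1\wedge|\sum_k\pm e_k|]\le2\rho(\delta)$ for every
deterministic choice of signs.

For fixed $\omega$ and independent fair signs, $\sum_k\pm e_k$ has second moment $S^2=\sum_ke_k^2$ and fourth
moment at most $3S^4$. By the Paley--Zygmund inequality, its modulus is at least $S/2$ with probability at
least $3/16$. Averaging over the signs yields $\E[1\wedge S]\le22\rho(\delta)$. Hence
$\sum_ke_k^2\to0$ in probability as $\|\pi\|\to0$.

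On the event that $X$ has no zero in $[a,b]$, the mean value theorem provides points $x_k$ between
$X_{t_k}$ and $X_{t_{k+1}}$ such that
\[
\sum_k\Delta_k\sigma(X)\,\Delta_kB
=\sum_k\sigma'(x_k)\bar\sigma_k(\Delta_kB)^2+\sum_k\sigma'(x_k)e_k\Delta_kB.
\]
In probability, the first sum on the right tends to $\int_a^b(\sigma\sigma')(X_s)\,\di s$, and the second
tends to $0$ by the Cauchy--Schwarz inequality. Letting $b$ run over the rationals, we find that
\begin{equation}\label{e:ito}
\di X=\sigma(X)\,\di B+\tfrac12(\sigma\sigma')(X)\,\di t
\end{equation}
from time $a$ until $\inf\{t\ge a\colon|X_t|\le\e\}$, for any $\e>0$. Since $(F^{-1})'=1/\sigma$ away from $0$,
It\^o's formula gives $\di Y=\di B$ on this time interval. It remains to let $a$ and $\e$ run over the
positive rationals.
\end{proof}

Next we show that $Y$ is a semimartingale. For $\e>0$, let $v_0=0$ and
\[
u_i=\inf\{t\ge v_{i-1}\colon Y_t\ge\e\},\qquad v_i=\inf\{t\ge u_i\colon Y_t=0\},\qquad i\ge1.
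\]
Let $\eta^\e$ be the indicator of $\bigcup_i[u_i,v_i)$, and let $N^\e_t=\#\{i\ge1\colon v_i\le t\}$ count the
downcrossings. By Lemma~\ref{l:local}, $\int_0^t\eta^\e\,\di B=\sum_i(Y_{v_i\wedge t}-Y_{u_i\wedge t})$. Here
$Y_{v_i}=0$, $Y_{u_1}=y\vee\e$ and $Y_{u_i}=\e$ for $i\ge2$, while $Y<\e$ whenever $\eta^\e=0$. Therefore
\[
\Bigl|Y_t^+-y^+-\int_0^t\eta^\e\,\di B-\e N^\e_t\Bigr|\le\e.
\]
Since $\bI\{Y\ge\e\}\le\eta^\e\le\bI\{Y>0\}$, we conclude that
\begin{equation}\label{e:K}
\e N^\e\to K^+:=Y^+-y^+-\int\bI\{Y>0\}\,\di B
\end{equation}
in u.c.p., and thus a.s.\ locally uniformly along a sequence $\e\downarrow0$. So $K^+$ is continuous and
non-decreasing, and it grows only on the zeros of $Y$. Applied to $(-Y,-B)$, the same argument gives these
properties for $K^-:=Y^--y^-+\int\bI\{Y<0\}\,\di B$. As $Y$ spends zero time at $0$,
\begin{equation}\label{e:dec}
Y=y+B+K^+-K^-,\qquad |Y|=|y|+W+K^++K^-,
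\end{equation}
where $W=\int\sign Y\,\di B$ is a Brownian motion. Comparison with Tanaka's formula shows that $K^++K^-=L$.
Moreover, $L\ge-|y|-W$, so $L_\infty=\infty$.

Finally we use the Markov property. For $l\ge0$, consider the finite stopping time
$\tau_l=\inf\{t\colon Y_t=0,\ L_t=l\}$ and put $A_l=K^+_{\tau_l}$. Since $K^\pm$ are non-decreasing with sum $L$,
\[
A_0=0,\qquad 0\le A_{l+r}-A_l\le r,\qquad K_t^+=A_{L_t}.
\]
By \eqref{e:K} and its analogue for $K^-$, the increments of $K^\pm$ after $\tau_l$ are obtained by counting
crossings of the path $Y_{\tau_l+\cdot}$, which starts at $0$. Hence $A_{l+r}-A_l$ is a measurable functional
of this path, and the functional does not depend on $l$. By the homogeneous strong Markov property, $A$ has
stationary independent increments. Thus $\Var A_l=n\Var A_{l/n}\le l^2/n$ for all $n$. So $A$ is
deterministic, and $A_l=\beta l$ for some $\beta\in[0,1]$.

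Now \eqref{e:dec} becomes $Y=y+B+\theta L$ with $\theta=2\beta-1$, and pathwise uniqueness for \eqref{e:sbm}
gives $Y=B^\theta$. \qed

\section{Proof of Theorem \ref{t:which}}\label{s:which}

Now let $Y=B^\theta$, so that $|X^\theta|^\alpha=f(Y)$. For a function $g$, write
\[
I^n_t(g)=\sum_{t_k<t}g(Y_{t_k})\Delta_kB,\qquad Q^n_t(g)=\sum_{t_k<t}\Delta_kg(Y)\,\Delta_kB.
\]
If $\alpha=0$, then $f(Y_{t_k})=1$ a.s.\ for $k\ge1$, so $I^n(f)\to B$ and $Q^n(f)\to0$. The equation then
reads $Y=y+B$, which holds if and only if $\theta=0$. From now on $\alpha\ne0$.

For $h\in C^1(\bR)$, along any sequence of partitions, $I^n(h)\to\int h(Y)\,\di B$ and
$Q^n(h)\to\int h'(Y)\,\di s$ in u.c.p., because $[Y,B]_t=t$. It\^o's formula for the primitive
$H(x)=\int_0^xh(z)\,\di z$ therefore takes the form
\begin{equation}\label{e:smooth}
H(Y_t)=H(y)+\int_0^th(Y_s)\,\di B_s+\tfrac12[h(Y),B]_t+\theta h(0)L_t.
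\end{equation}
Fix a smooth compactly supported function $\chi$ that equals $1$ near $0$, and split $f=h_j+g_j$, where
\[
g_j(x)=f(x)\chi(jx)=j^{-\gamma}g_1(jx).
\]
Then $h_j$ is smooth, $h_j(0)=0$, and $\|g_j\|_2=j^{-\gamma-1/2}\|g_1\|_2\to0$ as $j\to\infty$. The primitives of
$h_j$ converge uniformly to $F$. Also $\int h_j(Y)\,\di B\to\int f(Y)\,\di B$ in u.c.p., since
$\E\int_0^Tg_j^2(Y_s)\,\di s\le2\sqrt T\|g_j\|_2^2$ by \eqref{e:sym}. In view of \eqref{e:smooth} for $h_j$, the
process $F(Y)$ solves \eqref{e:sde} along $(D_n)$ as soon as
\begin{equation}\label{e:goal}
\lim_{j\to\infty}\limsup_{n\to\infty}
\E\Bigl[1\wedge\sup_{t\le T}\bigl(|I^n_t(g_j)|+|Q^n_t(g_j)|\bigr)\Bigr]=0\quad\text{for all }T>0.
\end{equation}

\subsection{The case $\alpha>0$}

\begin{lem}\label{l:cross}
If $g$ is absolutely continuous and $0\le s<t$, then
\[
\E\bigl[|g(Y_t)-g(Y_s)|\,|B_t-B_s|\bigr]\le C\|g'\|_1\bigl(\sqrt t-\sqrt s\bigr).
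\]
\end{lem}

\begin{proof}
Let $w$ be the oscillation of $B$ on $[s,t]$. It is independent of $Y_s$, and $\E w^2\le C(t-s)$. Before its
first zero in $[s,t]$ and after its last one, $Y$ has the increments of $B$. Hence $|Y_t-Y_s|\le2w$, whether or
not there is such a zero. By \eqref{e:sym}, the left-hand side is at most
\begin{align*}
\int_\bR|g'(x)|\,\E\bigl[w\,\bI\{|Y_s-x|\le2w\}\bigr]\,\di x
&\le\|g'\|_1\,\E\Bigl[w\min\Bigl(1,\frac{4w}{\sqrt s}\Bigr)\Bigr]\\
&\le C\|g'\|_1\frac{t-s}{\sqrt{\max(s,t-s)}}.
\end{align*}
Finally, $\max(s,t-s)\ge t/2$ and $(t-s)/\sqrt t\le2(\sqrt t-\sqrt s)$.
\end{proof}

The bound telescopes over any partition. With $T_n=T+\|D_n\|$, the lemma and Doob's inequality give
\[
\E\sup_{t\le T}|Q^n_t(g_j)|\le C\|g_j'\|_1\sqrt{T_n},\qquad
\E\sup_{t\le T}|I^n_t(g_j)|^2\le4\|g_j\|_\infty^2T_n.
\]
Since $\gamma>0$, both $\|g_j'\|_1=j^{-\gamma}\|g_1'\|_1$ and $\|g_j\|_\infty=j^{-\gamma}\|g_1\|_\infty$ are finite
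and tend to $0$. This proves \eqref{e:goal} for all $\theta$ and all sequences of partitions.

\subsection{The case $\alpha<0$}

\begin{lem}\label{l:rev}
Let $g\in L^2(\bR)$ and $0<s\le t_0<\dots<t_N$. Let either
\[
\xi_k=g(Y_{t_k})\Delta_kB\ \text{ for all }k,\qquad\text{or}\qquad
\xi_k=g(Y_{t_{k+1}})(\Delta_kB+2\theta\Delta_kL)\ \text{ for all }k.
\]
Then
\[
\E\Bigl[\bI\{\theta Y_s\ge0\}\max_{i\le N}\Bigl|\sum_{k<i}\xi_k\Bigr|^2\Bigr]
\le C\|g\|_2^2\,\frac{t_N-t_0}{\sqrt s}.
\]
\end{lem}

\begin{proof}
We regard $L$ and $B=Y-Y_0-\theta L$ as functionals of the path $Y$. Let $\P_x$ be the law of $Y$ started at
$x$, and let $\P_m=\int_\bR\P_x\,m(x)\,\di x$. If $\theta x\ge0$, then $p_s(y,x)\le s^{-1/2}m(x)$. By the Markov
property at time $s$, it therefore suffices to prove, for arbitrary $0\le t_0<\dots<t_N$, that
\[
\E_m\max_{i\le N}\Bigl|\sum_{k<i}\xi_k\Bigr|^2\le C\|g\|_2^2(t_N-t_0).
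\]
By \eqref{e:sym}, under the $\sigma$-finite measure $\P_m$ the process $Y$ is stationary, and
$\widehat Y=Y_{t_N-\cdot}$ has the same law as $Y$ on $[0,t_N]$.

For terms of the first kind, we apply Doob's inequality under each $\P_x$ and integrate in $x$. Since
$\E_mg^2(Y_t)=\int g^2m\,\di x\le2\|g\|_2^2$, the bound holds with $C=8$.

Time reversal changes the sign of the increments of $Y$ and preserves those of $L$. So over the mirror image
of $[t_k,t_{k+1}]$, the Brownian motion driving $\widehat Y$ has the increment
\[
-\Delta_kY-\theta\Delta_kL=-(\Delta_kB+2\theta\Delta_kL).
\]
Up to sign, the terms of the second kind are thus the terms of the first kind for $\widehat Y$, listed
backwards. Reversing the order at most doubles the maximal partial sum.
\end{proof}

\noindent\emph{Existence for $\theta=0$.} The two kinds of terms now make up $I^n(g)$ and $I^n(g)+Q^n(g)$.
Let $(D_n)$ be regular. Group the indices $k\ge1$ with $t_k<T$ into the blocks $\{k\colon s\le t_k<2s\}$, where
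$s=2^{-i}T$, $i\ge1$. The intervals of a block lie in $[s,2Ms]$. By Lemma~\ref{l:rev}, the maximal partial sum
over the block has $L^2(\P)$-norm at most $C\sqrt M\,s^{1/4}\|g\|_2$, which is summable in $i$. The two terms
with $k=0$ vanish as $n\to\infty$, since $g(y)B_{t_1}\to0$ and $\E|g(Y_{t_1})B_{t_1}|\le t_1^{1/4}\|g\|_2$. So the
upper limit in \eqref{e:goal} is at most $C\sqrt M\,T^{1/4}\|g_j\|_2$, and \eqref{e:goal} follows.

If $X_0\ne0$, regularity is not needed. For large $j$, the function $g_j$ vanishes near $y$. So for large $n$, all
terms with $t_k<\delta$ vanish outside an event whose probability tends to $0$ with $\delta$. The other terms
satisfy $t_{k+1}/t_k\le2$ for large $n$, and the above bound applies to them with $M=2$.

\medskip
\noindent\emph{Non-existence for $\theta\ne0$.} Summing over the $k$ with $[t_k,t_{k+1}]\subset[1,2]$, put
\[
\Sigma_n=\sum f(Y_{t_{k+1}})\Delta_kB,\qquad\Lambda_n=\sum f(Y_{t_{k+1}})\Delta_kL.
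\]
Suppose that $X^\theta$ solves \eqref{e:sde} along $(D_n)$. Then $I^n(f)+Q^n(f)$ converges in u.c.p., so its
increment $\Sigma_n$ is bounded in probability. By \eqref{e:dens} and the Markov property, the event
\[
\Omega_0=\Bigl\{\theta Y_1\ge0,\ L_2>L_1,\ \max_{1\le t\le2}|Y_t|\le R\Bigr\}
\]
has positive probability for large $R$. Lemma~\ref{l:rev} with $s=1$ and $g=f\,\bI_{[-R,R]}$ shows that
$(\Sigma_n+2\theta\Lambda_n)\bI_{\Omega_0}$ is bounded in $L^2(\P)$. Hence $\Lambda_n\bI_{\Omega_0}$ is bounded in
probability.

On the other hand, if $\Delta_kL>0$, then $Y$ has a zero in $[t_k,t_{k+1}]$. In that case
$0<|Y_{t_{k+1}}|\le w_n$ a.s., where $w_n\to0$ is the largest oscillation of $Y$ over the intervals in the sum.
Since $\gamma<0$,
\[
\Lambda_n\ge f(w_n)\sum\Delta_kL\to\infty\quad\text{a.s.\ on }\Omega_0.
\]
This contradiction completes the proof. \qed

\begin{rem}\label{r:cov}
Theorem 4.7 of \citet{PS20} asserts that $[g(B^\theta),B]$ exists for every $g\in L^2_{\mathrm{loc}}(\bR)$, and that
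it is the limit of the brackets of any continuous functions tending to $g$ in $L^2_{\mathrm{loc}}(\bR)$. For
$\theta\ne0$, both assertions fail. For the first, take $g=f$ with $\alpha<0$. On $\Omega_0$, the sums $\Sigma_n$
diverge while the forward sums stay bounded by Lemma~\ref{l:rev}. For the second, take $h\in C^1_c(\bR)$ with
$h(0)=1$. Then $h(j\,\cdot)\to0$ in $L^2(\bR)$, but \eqref{e:smooth} gives $[h(jB^\theta),B]\to-2\theta L$. Our proof
does not use that theorem.
\end{rem}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Since $F$ is an increasing homeomorphism fixing $0$, the process $X^\theta$ inherits from $B^\theta$ both the
homogeneous strong Markov property and adaptedness to the augmented filtration of $B$. By \eqref{e:dens}, it
spends zero time at $0$, and $\P(X^\theta_t\ge0\mid X_0=0)=(1+\theta)/2$ for $t>0$. Theorems~\ref{t:class}
and~\ref{t:which} now give
\[
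\mathscr S=\{X^\theta\colon\theta\in[-1,1]\}\ \text{ for }\alpha>0,\qquad
\mathscr S=\{X^0\}\ \text{ for }\alpha\le0,
\]
whether $\mathscr S$ is formed from weak or from strong solutions. Finally, $X^\theta$ hits $0$ a.s. Its transition
probabilities from $0$ are therefore determined by its law, and they in turn determine $\theta$. \qed

\end{document}
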